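\documentclass[10pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\gs}{\omega^{(\infty)}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\V}{\mathcal{V}}

\title{\textbf{Static solutions of the semi-classical Einstein-Klein-Gordon system without symmetry assumptions on the state}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sanders classified the solutions of the semi-classical Einstein-Klein-Gordon system on Einstein's static universe whose two-point distribution has all the symmetries of the metric. He found that there is exactly one such solution if and only if the ground state is a solution, and he asked whether this survives for general states and in general static spacetimes. We remove the symmetry assumption from the classification and we answer both questions, assuming throughout that $m^2+\xi R>0$.

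On Einstein's static universe we characterise all solutions by explicit linear equations for the mode coefficients of their two-point distributions, and we determine exactly when these distributions must be symmetric. On every static, globally hyperbolic spacetime the set of solutions is empty, infinite, or consists of the ground state alone. If the ground state is a solution, then it is the only one when (a) the Cauchy surface is compact, or (b) $m>0$ and $\xi\in\{0,\frac16\}$, or (c) the spacetime is ultrastatic and $\xi<\frac14$. The competing states need not be Hadamard, quasi-free or stationary and they may grow arbitrarily fast at infinity. The bound in (c) is sharp: for every $\xi\ge\frac14$ we give an ultrastatic spacetime on which the ground state is one of infinitely many solutions.
\end{abstract}

\section{Introduction}

In semi-classical gravity a classical metric is coupled to quantum matter in a state $\omega$ through
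\begin{equation}\label{Eqn_SCE}
\frac{1}{\kappa}(G_{ab}+\Lambda g_{ab})=\langle T^{\mathrm{ren}}_{ab}\rangle_{\omega}\,.
\end{equation}
We take the matter to be a real scalar field $\phi$ in four dimensions, obeying $(-\Box+m^2+\xi R)\phi=0$ with $m\ge0$ and $\xi\in\mathbb{R}$. Once the metric and the renormalisation constants are given, (\ref{Eqn_SCE}) is an equation for the state. It prescribes ten functions of one spacetime point, whereas the two-point distribution depends on two points. There is thus no evident reason why the state should be unique, or why it should share the symmetries of the metric.

Most rigorous results impose such symmetries from the start. This applies to the existence theorems in cosmology \cite{Pinamonti+2015,Gottschalk+2021,Meda+2021} and to the work of Sanders \cite{Sanders2022} on Einstein's static universe $\mathbb{R}\times\mathbb{S}^3$, which is our point of departure. Two-point distributions that are invariant under $\mathbb{R}\times\mathrm{SO}(4)$ correspond to sequences $a_n\ge0$, and Theorem 5.1 of \cite{Sanders2022} reduces (\ref{Eqn_SCE}) to two linear equations for this sequence. As a corollary, there is exactly one solution in this class if and only if the ground state is a solution. Whether the ground state retains this role among general states, on Einstein's static universe or on general static spacetimes, is left as an open question in Section 7 of that paper.

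General static spacetimes were studied by Ju\'arez-Aubry \cite{JA2022}, who formulated (\ref{Eqn_SCE}) as a system of constraints on the initial data of the state. For $\xi=\frac12$ he also constructed two-point functions without symmetries whose stress tensor vanishes up to ambiguities, leaving their positivity open \cite{JA2024}. These are analogues of the classical stealth fields, i.e.\ non-zero solutions with vanishing stress tensor \cite{AyonBeato+2005,AyonBeato+2015,AyonBeato+2018}. The linearisation of (\ref{Eqn_SCE}) around Minkowski spacetime is treated in \cite{Galanda+2026}, and further references may be found in \cite{JA2025}. We are not aware of an earlier answer to the questions of \cite{Sanders2022}.

In this paper we impose no symmetry on the state. Our first main result, Theorem \ref{Thm_static}, concerns static, globally hyperbolic spacetimes with $m^2+\xi R>0$. A unique solution is always the ground state. The converse holds when the Cauchy surface is compact, when the field is massive and minimally or conformally coupled, and when the spacetime is ultrastatic and $\xi<\frac14$. For every $\xi\ge\frac14$ it fails on some ultrastatic spacetime. Our second main result, Theorem \ref{Thm_ESU}, extends the classification of \cite{Sanders2022} to arbitrary two-point distributions on Einstein's static universe. The two equations found there become the lowest members of an explicit family of equations, labelled by a frequency and a spin.

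The main difficulty in the first result is that the difference between a two-point distribution and that of the ground state need not be of positive type, and that on a non-compact Cauchy surface we cannot integrate by parts to obtain the total energy. We restore positivity by averaging in time. The identity that achieves this is the one behind Fewster's quantum energy inequality \cite{Fewster2000}, and the range $0\le\xi\le\frac14$ is familiar from the inequalities of Fewster and Osterbrink \cite{Fewster+2008}. What we add is an analysis of the case of equality for long averaging times, together with differential inequalities that make growth conditions unnecessary.

The time averages are introduced in Section \ref{Sec_Ground}. In Section \ref{Sec_Stress} we use them to show that, in the cases listed above, the ground state is determined by its stress tensor. Section \ref{Sec_Modes} describes general states on Einstein's static universe and Section \ref{Sec_SCE} contains the two main theorems. In Section \ref{Sec_Prop} we decide when the solutions on Einstein's static universe inherit its symmetry, and we construct Hadamard solutions that have no continuous symmetry, as well as pure quasi-free ones. Some remaining questions are discussed in Section \ref{Sec_Disc}.

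\section{Ground states and time averages in static spacetimes}\label{Sec_Ground}

By a static spacetime we will mean
\begin{equation}
M=\mathbb{R}\times\Sigma,\qquad g=-N^2\dd t^2+h\,,
\end{equation}
where $(\Sigma,h)$ is a connected Riemannian three-manifold, $N>0$ is a smooth function on $\Sigma$ and the level sets of $t$ are Cauchy surfaces. It is ultrastatic when $N\equiv1$, and then $h$ is complete. As in \cite{Sanders2022} we always assume that
\begin{equation}
V:=m^2+\xi R>0
\end{equation}
at every point. No uniform lower bound is required.

The Klein-Gordon equation reads $(\partial_t^2+A)\varphi=0$, where $A$ is the self-adjoint operator on $\mathcal{H}=L^2(\Sigma,N^{-1}\mathrm{dvol}_h)$ defined by the closure of the form $\int N(|\dd f|_h^2+V|f|^2)\,\mathrm{dvol}_h$ on $C_0^\infty(\Sigma)$. In particular
\begin{equation}\label{Eqn_Abound}
\|N\sqrt{V}f\|\le\|A^{\frac12}f\|\,,
\end{equation}
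so $A$ is injective. The ground state $\gs$ is the quasi-free state whose two-point distribution is the integral kernel of $\frac12A^{-\frac12}e^{-i(t-t')\sqrt{A}}$. It is pure and Hadamard \cite{Sanders2013,Sahlmann+2000}.

We consider states $\omega$ on the Weyl algebra that have a two-point distribution, $\omega_2(\bar f,f)=\|\phi(f)\Omega\|^2$, where $\Omega$ is the GNS vector. By the commutation relations
\begin{equation}
w:=\omega_2-\gs_2
\end{equation}
is a real bisolution which is invariant under the exchange of its arguments. We call $\omega$ \emph{admissible} when $w$ is $C^2$ on a neighbourhood of the diagonal $D\subset M\times M$. This is the regularity used in \cite{Sanders2022} to define the stress tensor, and Hadamard states are those for which $w$ is smooth. We will use Kay's theorem \cite{Kay1993} that a state with the same two-point distribution as a pure quasi-free state coincides with it. Thus $w=0$ implies $\omega=\gs$.

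Fix a real, even $\chi\in C_0^\infty(\mathbb{R})$ which equals $1$ near $0$. For $\tau\ge1$ we set
\[
\chi_\tau(s):=\chi(s/\tau)\,,\qquad F(y):=\frac1\pi\int_y^\infty|\hat\chi(\alpha)|^2\,\dd\alpha\,,
\]
where $\hat\chi(\alpha)=\int\chi(s)e^{-i\alpha s}\dd s$. Let $u_\tau$ be the integral kernel of $\frac{\tau}{2}A^{-\frac12}F(\tau\sqrt A)\cos((t-t')\sqrt A)$, which is a stationary bisolution, and define
\begin{equation}\label{Eqn_wtau}
w_\tau((t,x),(t',x')):=u_\tau((t,x),(t',x'))+\int\chi_\tau(s)^2\,w((t+s,x),(t'+s,x'))\,\dd s\,.
\end{equation}

\begin{lemma}\label{Lem_average}
For every admissible state $\omega$ the following are true:
\begin{enumerate}
\item $u_\tau$ is smooth and $u_\tau\to0$ in $C^\infty(M\times M)$ as $\tau\to\infty$.
\item $w_\tau$ is of positive type.
\item If $w_\tau|_D\to0$ in $L^1_{\mathrm{loc}}(M)$ as $\tau\to\infty$, then $\omega=\gs$.
\end{enumerate}
\end{lemma}
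\begin{proof*}
By (\ref{Eqn_Abound}), $A^{-\frac12}$ extends to a continuous map $\mathcal{H}\to L^2_{\mathrm{loc}}(\Sigma)$. Local elliptic regularity then shows that $(1+A)^{-n}A^{-\frac12}$ maps $\mathcal{H}$ continuously into $H^{2n}_{\mathrm{loc}}(\Sigma)$. Given $r$, we may therefore choose $n$ so large that this map has the form $f\mapsto\langle\theta(\cdot),f\rangle$ with a $C^r$ function $\theta:\Sigma\to\mathcal{H}$. We then have
\[
u_\tau((t,x),(t',x'))=\left\langle\theta(x),\beta_\tau(\sqrt A)\cos((t-t')\sqrt A)\,\theta(x')\right\rangle,\qquad
\beta_\tau(\lambda):=\tfrac12(1+\lambda^2)^{2n}\,\tau\lambda F(\tau\lambda)\,.
\]
Since $F$ decreases rapidly, each function $\lambda^l\beta_\tau(\lambda)$, $l\in\mathbb{N}_0$, is bounded uniformly in $\lambda>0$ and $\tau\ge1$, and it tends to $0$ pointwise. The corresponding functions of $\sqrt{A}$ tend to $0$ strongly, and hence uniformly on compact subsets of $\mathcal{H}$. This proves the first item.

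For a real test function $f$ we write $f_s(t,x):=f(t-s,x)$ and $f_{\tau,\alpha}:=\int\chi_\tau(s)e^{i\alpha s}f_s\,\dd s$. The second item follows from the identity (cf.\ \cite{Fewster2000})
\begin{equation}\label{Eqn_Fewster}
w_\tau(f,f)=\frac1\pi\int_0^\infty\|\phi(f_{\tau,\alpha})\Omega\|^2\,\dd\alpha\,.
\end{equation}
To verify it we insert $\omega_2=\gs_2+w$ on the right. We have $\gs_2(f_s,f_{s'})=\int e^{-i\lambda(s-s')}\dd\mu_f(\lambda)$ with a positive spectral measure $\mu_f$ on $(0,\infty)$, so the ground state contributes
\[
\frac1\pi\int_0^\infty\!\!\int|\hat\chi_\tau(\alpha+\lambda)|^2\,\dd\mu_f(\lambda)\,\dd\alpha=\int\tau F(\tau\lambda)\,\dd\mu_f(\lambda)=u_\tau(f,f)\,.
\]
The function $w(\overline{f_{\tau,\alpha}},f_{\tau,\alpha})$ is even in $\alpha$. We may thus replace $\frac1\pi\int_0^\infty$ by $\frac1{2\pi}\int_{\mathbb{R}}$ in its contribution, and Fourier inversion gives $\int\chi_\tau(s)^2w(f_s,f_s)\,\dd s$.

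For the third item we note that
\[
w_\tau(f,f)^{\frac12}\le\int_M|f|\,(w_\tau|_D)^{\frac12}\,\mathrm{dvol}_g\,.
\]
When $w_\tau$ is continuous near $\mathrm{supp}f\times\mathrm{supp}f$ this follows from the Cauchy-Schwarz inequality. The general case follows by a partition of unity, because the left-hand side is a seminorm. The hypothesis therefore implies $w_\tau(f,f)\to0$ for all real $f$.

Now take a real $\eta\in C_0^\infty(\mathbb{R})$ and define the test functions
\[
f_\eta:=\int\eta(s)f_s\,\dd s\,,\qquad f^+_\tau:=\frac1{2\pi}\int_0^\infty\hat\eta(\alpha)f_{\tau,\alpha}\,\dd\alpha\,.
\]
For large $\tau$ we have $\chi_\tau\eta=\eta$ and hence $f_\tau^++\overline{f_\tau^+}=f_\eta$. By (\ref{Eqn_Fewster}) and the Cauchy-Schwarz inequality, $\phi(f^+_\tau)\Omega\to0$. It follows that $\phi(\overline{f_\tau^+})\Omega\to\phi(f_\eta)\Omega$ and
\[
\omega_2(f_\eta,f_\eta)=\lim_{\tau\to\infty}\left(\omega_2(f_\tau^+,\overline{f_\tau^+})-\omega_2(\overline{f_\tau^+},f_\tau^+)\right).
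\]
The same formula holds for $\gs$, which satisfies the hypothesis by the first item. The expression in brackets is a commutator and does not depend on the state, so $w(f_\eta,f_\eta)=0$. Letting $\eta$ approach the Dirac distribution we find $w=0$, and hence $\omega=\gs$.
\end{proof*}

\section{The stress-energy-momentum tensor}\label{Sec_Stress}

Let $v$ be a bisolution which is $C^2$ near $D$ and set $Q:=v|_D$ and $S_{ab}:=\nabla_{(a}\nabla'_{b)}v|_D$. The Klein-Gordon equation gives
\begin{equation}\label{Eqn_boxQ}
\Box Q=2(g^{ab}S_{ab}+VQ)\,.
\end{equation}
The point-split classical stress tensor of $v$ and its trace are therefore
\begin{align}
T_{ab}[v]&:=S_{ab}-\tfrac12g_{ab}(g^{cd}S_{cd}+m^2Q)+\xi(G_{ab}-\nabla_a\nabla_b+g_{ab}\Box)Q\notag\\
&\phantom{:}=S_{ab}+\left(\xi-\tfrac14\right)g_{ab}\Box Q+\xi(R_{ab}-\nabla_a\nabla_b)Q\,,\label{Eqn_T}\\
g^{ab}T_{ab}[v]&\phantom{:}=\left(3\xi-\tfrac12\right)\Box Q-m^2Q\,.\label{Eqn_trace}
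\end{align}
If $v$ is real and of positive type, then for every vector $X^a$
\begin{equation}\label{Eqn_CS}
Q\ge0\,,\qquad S_{ab}X^aX^b\ge0\,,\qquad (X^a\nabla_aQ)^2\le4Q\,S_{ab}X^aX^b\,.
\end{equation}

We renormalise by the Hadamard prescription, as in Section 4 of \cite{Sanders2022}. The subtracted terms do not depend on the state, so
\begin{equation}\label{Eqn_Tdiff}
\langle T^{\mathrm{ren}}_{ab}\rangle_\omega=\langle T^{\mathrm{ren}}_{ab}\rangle_{\gs}+T_{ab}[w]
\end{equation}
for admissible $\omega$. Apart from this we only need that the prescription is covariant and that its freedom includes the terms $\alpha_1m^4g_{ab}+\alpha_2m^2G_{ab}$ with $\alpha_1,\alpha_2\in\mathbb{R}$.

\begin{theorem}\label{Thm_rigid}
Consider a static spacetime with $V>0$ and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\Sigma$ is compact,
\item[(b)] $m>0$ and $\xi\in\{0,\frac16\}$,
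\item[(c)] the spacetime is ultrastatic and $\xi<\frac14$.
\end{enumerate}
Then $\gs$ is the only admissible state $\omega$ with $\langle T^{\mathrm{ren}}_{ab}\rangle_\omega=\langle T^{\mathrm{ren}}_{ab}\rangle_{\gs}$.
\end{theorem}
\begin{proof*}
Suppose that $T_{ab}[w]=0$. We let $Q$ and $S_{ab}$ refer to $v=w_\tau$, so (\ref{Eqn_CS}) holds. We write $o(1)$ for quantities that tend to $0$ as $\tau\to\infty$, uniformly on $\mathbb{R}\times K$ for every compact $K\subset\Sigma$. Because $T_{ab}[\,\cdot\,]$ commutes with time translations and $u_\tau$ is stationary, Lemma \ref{Lem_average} gives
\begin{equation}\label{Eqn_small}
T_{ab}[w_\tau]=T_{ab}[u_\tau]=o(1)\,.
\end{equation}
By the same lemma it suffices to show that $Q\to0$ in $L^1_{\mathrm{loc}}(M)$.

\emph{Cases (a) and (b).} The unit normal $n=N^{-1}\partial_t$ satisfies $R_{ab}n^an^b=N^{-1}\Delta_hN$. The time slices are totally geodesic, so $\Box Q+n^an^b\nabla_a\nabla_bQ=\Delta_hQ$. From (\ref{Eqn_boxQ}, \ref{Eqn_T}) we then obtain
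\begin{equation}\label{Eqn_rho}
n^an^bT_{ab}[w_\tau]=\tfrac12\left(n^an^bS_{ab}+h^{ab}S_{ab}+VQ\right)+\xi N^{-1}(Q\Delta_hN-N\Delta_hQ)\,.
\end{equation}
If $\Sigma$ is compact we integrate against $N\mathrm{dvol}_h$. The last term drops out and we find $\int_\Sigma NVQ\,\mathrm{dvol}_h\to0$, uniformly in $t$. If $\xi=0$, then (\ref{Eqn_rho}) gives $VQ=o(1)$ directly. If $\xi=\frac16$ and $m>0$, then $Q=o(1)$ by (\ref{Eqn_trace}).

In case (c) we may now assume that $\Sigma$ is not compact and that $\xi\neq0$. Note that $R_{00}=0$. We denote time derivatives by dots.

\emph{Case (c) with $0<\xi<\frac14$.} Equations (\ref{Eqn_boxQ}, \ref{Eqn_T}) give
\[
T_{00}[w_\tau]=\left(\tfrac12+2\xi\right)S_{00}+\left(\tfrac12-2\xi\right)(h^{ab}S_{ab}+VQ)-\xi\ddot Q\,.
\]
We fix $x\in\Sigma$ and set $b:=(\frac12-2\xi)V(x)>0$ and $\epsilon:=|T_{00}[u_\tau](x)|$, which are independent of $t$. With $\delta:=\frac{1-4\xi}{8\xi}>0$ we see from (\ref{Eqn_CS}) that, wherever $Q>0$,
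\[
\ddot Q-(1+\delta)\frac{\dot Q^2}{Q}\ge\frac{bQ-\epsilon}{\xi}\,,\qquad\text{i.e.}\qquad
\partial_t^2(Q^{-\delta})\le-\frac{\delta}{\xi}\,Q^{-\delta-1}(bQ-\epsilon)\,.
\]
Suppose that $Q(t_0,x)>\epsilon/b$. The inequality is invariant under time reversal, so we may assume $\dot Q(t_0,x)\ge0$. For $t>t_0$ the function $Q^{-\delta}$ is then strictly concave and decreasing as long as $Q>\epsilon/b$. Since $Q$ increases, this condition holds for all $t>t_0$. A positive function on a half-line cannot be strictly concave and decreasing. Hence $Q(t,x)\le\epsilon/b$ for all $t$, and $Q=o(1)$.

\emph{Case (c) with $\xi<0$ and $m=0$.} Here $\Box Q=o(1)$ by (\ref{Eqn_trace}). Equation (\ref{Eqn_T}) gives $S_{00}+|\xi|\ddot Q=o(1)$ and (\ref{Eqn_boxQ}) gives $VQ\le S_{00}+o(1)$, so
\[
|\xi|\ddot Q+VQ\le o(1)\,.
\]
Let $K\subset\Sigma$ be compact and take $\beta>0$ with $8|\xi|\beta^2\le\min_KV$. The function $\psi(t)=\cos^2(\beta t)$ has $\ddot\psi\ge-4\beta^2\psi$, and $\psi$ and $\dot\psi$ vanish at the ends of $I=[-\frac{\pi}{2\beta},\frac{\pi}{2\beta}]$. Multiplying by $\psi$ and integrating by parts we find $\int_I\psi VQ\,\dd t\to0$, uniformly on $K$. Since $\beta$ can be arbitrarily small, $Q\to0$ in $L^1_{\mathrm{loc}}(M)$.

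\emph{Case (c) with $\xi<0$ and $m>0$.} We use the spatial components of (\ref{Eqn_small}) and adapt the proof of Myers' theorem (see \cite{Qian1997} for a weighted version). Let $\gamma$ be a unit speed geodesic in $\Sigma$, let primes denote derivatives along $\gamma$ at a fixed time and put $\rho:=R_{ab}\gamma'^a\gamma'^b$. We contract (\ref{Eqn_T}) twice with $\gamma'$, eliminate $\Box Q$ by (\ref{Eqn_trace}) and drop the non-negative term in $S_{ab}$. For each compact $K\subset\Sigma$ this gives numbers $\epsilon=\epsilon(\tau)>0$ tending to $0$ such that
\begin{equation}\label{Eqn_geodesic}
Q''\le(\rho-b)Q+\epsilon\,,\qquad b:=\frac{m^2(1-4\xi)}{2|\xi|(1-6\xi)}>0\,,
\end{equation}
at all times and along all such geodesics in $K$.

As $\Sigma$ is complete and non-compact, it contains a minimising geodesic $\gamma_0$ of a length $L$ with $3\pi^2/L^2<b$. Let $B$ be any closed metric ball containing $\gamma_0$, and let $K$ be the concentric closed ball whose radius is larger by $1$. The second variation formula gives $\int_{\gamma_0}\rho\psi^2\le2\int_{\gamma_0}\psi'^2$ for all $\psi$ vanishing at the end points. Taking $\psi(r)=\sin(\pi r/L)$ we see that the lowest Dirichlet eigenvalue $-\mu$ of $-\partial_r^2+\rho-b$ on $\gamma_0$ is negative. If $\psi\ge0$ now denotes its eigenfunction, then
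\[
-\epsilon\int_{\gamma_0}\psi\le\int_{\gamma_0}\psi\left(-Q''+(\rho-b)Q\right)=\big[\psi'Q\big]_0^L-\mu\int_{\gamma_0}\psi Q\le-\mu\int_{\gamma_0}\psi Q\,.
\]
Thus $\min_BQ(t,\cdot)\le\epsilon/\mu$ for every $t$.

It remains to bound the maximum by the minimum. Choose $C\ge1$ such that $C^2$ bounds the Ricci curvature on $K$. By (\ref{Eqn_geodesic}), $\tilde Q:=Q+\epsilon>0$ satisfies $\tilde Q''\le C^2\tilde Q$. Along any unit speed geodesic with $\gamma(0)\in B$ this implies
\[
0<\tilde Q(\gamma(\pm1))\le\tilde Q(\gamma(0))\cosh C\pm\tilde Q'(\gamma(0))\frac{\sinh C}{C}\,.
\]
The spatial gradient of $\log\tilde Q$ is therefore bounded by $C\coth C$ on $B$. Hence $\max_B\tilde Q(t,\cdot)\le C'\min_B\tilde Q(t,\cdot)\le C'(1+\mu^{-1})\epsilon$, with $C'$ independent of $t$ and $\tau$. Since $B$ can be arbitrarily large, $Q=o(1)$.
\end{proof*}

\section{General states in Einstein's static universe}\label{Sec_Modes}

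In this section $N\equiv1$ and $\Sigma=\mathbb{S}^3$ is a round sphere. We take its radius as the unit of length, so $V=m^2+6\xi$. We identify $\mathbb{S}^3$ with $\mathrm{SU}(2)$ and let $U^s$ be the representation of spin $s\in\frac12\mathbb{N}_0$ on $\V_s\simeq\mathbb{C}^{2s+1}$, with the usual Hermitian generators $J_i$ and $J_+=J_1+iJ_2$. There is a left-invariant orthonormal frame $X_1,X_2,X_3$ with $X_lU^s(x)=-2iU^s(x)J_l$, and spatial indices will refer to this frame. The matrix elements of $U^s$ span the eigenspace of $-\Delta_h$ with eigenvalue $4s(s+1)$.

For $p\in\mathbb{Z}\setminus\{0\}$ we put
\[
s_p:=\frac{|p|-1}{2}\,,\qquad \nu_p:=\mathrm{sgn}(p)\sqrt{p^2-1+V}\,.
\]
Expanding its Cauchy data, we can write any bisolution uniquely as $w=\sum_{p,q}w_{pq}$ with
\begin{equation}\label{Eqn_modes}
w_{pq}((t,x),(t',x'))=e^{-i\nu_pt-i\nu_qt'}\,\Tr\left(B_{pq}\,U^{s_p}(x)\otimes U^{s_q}(x')\right),
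\end{equation}
where the operators $B_{pq}$ on $\V_{s_p}\otimes\V_{s_q}$ are polynomially bounded in $(p,q)$. They decrease rapidly if and only if $w$ is smooth.

The space $\V_{s_p}\otimes\V_{s_q}$ contains each of the spins $j=|s_p-s_q|,\ldots,s_p+s_q$ once. The operator $J_+\otimes1$ maps a highest weight vector of spin $j<s_p+s_q$ to one of spin $j+1$. We may therefore choose unit highest weight vectors $e_j$, uniquely up to a common phase, such that
\begin{equation}\label{Eqn_gamma}
(J_+\otimes1)e_j=-(1\otimes J_+)e_j=\gamma^j_{pq}\,e_{j+1}\,,\qquad\gamma^j_{pq}>0\,.
\end{equation}
The standard formulae for the coupling of angular momenta \cite{Edmonds} give
\[
(\gamma^j_{pq})^2=\frac{\left((j+1)^2-(s_p-s_q)^2\right)\left((s_p+s_q+1)^2-(j+1)^2\right)}{(2j+2)(2j+3)}\,,
\]
although our proofs do not use this value. Let $\iota_j:\V_j\to\V_{s_p}\otimes\V_{s_q}$ be the isometric intertwiner which maps a fixed unit highest weight vector of $\V_j$ to $e_j$. The \emph{mode coefficients} of $w$ are the blocks
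\begin{equation}\label{Eqn_blocks}
B^{jk}_{pq}:=\iota_j^*B_{pq}\iota_k:\V_k\to\V_j\,.
\end{equation}
Terms for which $j$ or $k$ does not occur in $\V_{s_p}\otimes\V_{s_q}$ are understood to vanish. We write $w^{jk}_{pq}$ for the contribution of $B^{jk}_{pq}$ to (\ref{Eqn_modes}). It has spin $j$ under simultaneous right translations of $x$ and $x'$ and spin $k$ under left translations. Anything that transforms in this irreducible representation of $\mathrm{SO}(4)$ will be said to be of \emph{type} $(j,k)$.

To interpret the coefficients we expand $\phi(t,x)=\sum_pe^{-i\nu_pt}\phi_p(x)$, where $\phi_{-p}=\phi_p^*$. For $p>0$ the operator $\phi_p(x)$ annihilates the ground state, so
\begin{equation}\label{Eqn_corr}
w_{qp}((0,x),(0,x'))=\omega(\phi_q(x)\phi_p(x'))\,,\qquad p>0\,.
\end{equation}
In particular
\begin{equation}\label{Eqn_an}
a_{p-1}:=2B^{00}_{-p,p}=2B^{00}_{p,-p}=\frac{1}{\pi^2}\int_{\mathbb{S}^3}\|\phi_p(x)\Omega\|^2\,\mathrm{dvol}_h(x)\ge0\,,\qquad p>0\,.
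\end{equation}
We call $\omega_2$ \emph{symmetric} when it is invariant under $\mathbb{R}\times\mathrm{SO}(4)$. This means that all coefficients other than the $B^{00}_{-p,p}$ vanish, and then the $a_n$ are the parameters used in \cite{Sanders2022}. In general, let $b_\alpha$ be the normalised annihilation operators for a real orthonormal basis of spherical harmonics. By (\ref{Eqn_corr}) the $B_{pq}$ encode the matrices $\mathsf{N}_{\alpha\beta}=\omega(b_\alpha^*b_\beta)$ and $\mathsf{P}_{\alpha\beta}=\omega(b_\alpha b_\beta)$. A real, exchange invariant bisolution $w$ comes from a state, which can be taken to be quasi-free, exactly when
\begin{equation}\label{Eqn_pos}
\begin{pmatrix}\mathsf{N}&\overline{\mathsf{P}}\\ \mathsf{P}&1+\overline{\mathsf{N}}\end{pmatrix}\ge0\,.
\end{equation}

\section{The semi-classical Einstein equation}\label{Sec_SCE}

We fix a static spacetime, the parameters $\kappa,\Lambda,m,\xi$ and the renormalisation constants, and we let $\mathcal{S}$ be the set of all admissible states that solve (\ref{Eqn_SCE}). By (\ref{Eqn_Tdiff}), an admissible state lies in $\mathcal{S}$ if and only if
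\begin{equation}\label{Eqn_TY}
T_{ab}[w]=Y_{ab}:=\frac1\kappa(G_{ab}+\Lambda g_{ab})-\langle T^{\mathrm{ren}}_{ab}\rangle_{\gs}\,.
\end{equation}
The tensor $Y_{ab}$ is stationary and divergence free. Our first main result describes the role of the ground state.

\begin{theorem}\label{Thm_static}
For static spacetimes with $m^2+\xi R>0$ the following are true:
\begin{enumerate}
\item $\mathcal{S}$ is empty, or $\mathcal{S}=\{\gs\}$, or $\mathcal{S}$ is uncountable.
\item In each of the cases (a), (b), (c) of Theorem \ref{Thm_rigid}, $\mathcal{S}$ has exactly one element if and only if $\gs\in\mathcal{S}$.
\item For all $\xi\ge\frac14$, $m>0$, $\kappa>0$ and $\Lambda\in\mathbb{R}$ there are an ultrastatic spacetime with $m^2+\xi R>0$ and renormalisation constants for which $\mathcal{S}$ contains both $\gs$ and uncountably many other stationary, quasi-free Hadamard states.
\end{enumerate}
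\end{theorem}
\begin{proof*}
The set $\mathcal{S}$ is convex, so it is uncountable as soon as it has two elements. Suppose that $\mathcal{S}=\{\omega\}$. Since $\mathcal{S}$ is invariant under time translations, $\omega$ is stationary. Then $w_\tau=u_\tau+\tau\|\chi\|_{L^2}^2w$, and Lemma \ref{Lem_average} shows that $w$ is of positive type (cf.\ \cite{Sanders2017}, Proposition 2.2). Assume that $w\neq0$ and choose a real $f_0$ with $w(f_0,f_0)=1$. Then $\varphi:=w(f_0,\cdot)$ is a non-zero real solution, and $w-\lambda^2\varphi\otimes\varphi$ is of positive type for $|\lambda|\le1$ by the Cauchy-Schwarz inequality. Following the construction used in \cite{Sanders2022} for the constant mode on $\mathbb{S}^3$, we define states by
\[
\omega^\lambda\big(e^{i\phi(f)}\big):=e^{i\lambda\varphi(f)-\frac12\left(w(f,f)-\lambda^2\varphi(f)^2\right)}\,\gs\big(e^{i\phi(f)}\big)\,.
\]
They have distinct one-point distributions $\lambda\varphi$ and the common two-point distribution $\omega_2$, so they all lie in $\mathcal{S}$. This is a contradiction. Hence $w=0$ and $\omega=\gs$, which proves the first item. The second item follows from the first and Theorem \ref{Thm_rigid}.

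For the third item we look for a non-zero, smooth, real, stationary bisolution $v$ of positive type with $T_{ab}[v]=0$. When $\xi=\frac14$ we take Minkowski spacetime and $v=e^{m(r+r')}$, where $r$ is a spatial inertial coordinate. This comes from a classical stealth field of the kind found in \cite{AyonBeato+2005}, and (\ref{Eqn_T}) gives $T_{ab}[v]=S_{ab}-\frac14\nabla_a\nabla_bQ=0$.

When $\xi>\frac14$ we take the open static universe $\mathbb{R}\times\mathbb{H}^3$. In units of its curvature radius $a$,
\[
g=-\dd t^2+\dd r^2+e^{2r}(\dd y^2+\dd z^2)\,,\qquad R_{ab}=-2h_{ab}\,,\qquad R=-6\,.
\]
We combine the usual stealth exponent $\sigma$ (cf.\ \cite{AyonBeato+2005,AyonBeato+2015}) with an oscillation in time:
\[
v:=\cos(\nu(t-t'))\,e^{\sigma(r+r')}\,,\qquad\sigma:=\frac{2\xi}{4\xi-1}>0\,,\qquad\nu^2:=2\xi(\sigma+1)\,.
\]
This is of positive type. Because $\Delta_he^{\sigma r}=\sigma(\sigma+2)e^{\sigma r}$, it is a bisolution when $V=\nu^2+\sigma(\sigma+2)$, which is positive. For given $m>0$ we achieve this by choosing the radius such that $m^2a^2=\nu^2+\sigma(\sigma+2)+6\xi$. We have $Q=e^{2\sigma r}$ and, in the orthonormal frame along the coordinates,
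\[
S_{ab}=\mathrm{diag}(\nu^2,\sigma^2,0,0)\,Q\,,\qquad\nabla_a\nabla_bQ=\mathrm{diag}(0,4\sigma^2,2\sigma,2\sigma)\,Q\,,\qquad\left(\xi-\tfrac14\right)\Box Q=\nu^2Q\,.
\]
By (\ref{Eqn_T}), $T_{ab}[v]$ is diagonal with
\[
T_{00}=(\nu^2-\nu^2)Q\,,\qquad T_{11}=(\sigma^2+\nu^2-2\xi-4\xi\sigma^2)Q\,,\qquad T_{22}=T_{33}=(\nu^2-2\xi-2\xi\sigma)Q\,,
\]
and all of these vanish.

In both spacetimes $Y_{ab}$ is invariant under the connected isometry group. It is therefore a constant linear combination of $g_{ab}$ and $G_{ab}$, and since $m>0$ we can choose $\alpha_1$ and $\alpha_2$ such that $Y_{ab}=0$. The quasi-free states with two-point distributions $\gs_2+\lambda v$, $\lambda\ge0$, then lie in $\mathcal{S}$.
\end{proof*}

We now return to Einstein's static universe. Here $Y_{ab}$ is invariant under $\mathbb{R}\times\mathrm{SO}(4)$, so it is determined by the two constants
\[
Y_1:=-g^{ab}Y_{ab}\,,\qquad Y_2:=Y_{00}\,.
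\]
These are the constants of the same name in Theorem 5.1 of \cite{Sanders2022}, where they are expressed in terms of the parameters and the renormalisation constants. Our second main result is the following.

\begin{theorem}\label{Thm_ESU}
Consider Einstein's static universe with $m^2+\xi R>0$ and an admissible state $\omega$ with mode coefficients (\ref{Eqn_blocks}). Then $\omega\in\mathcal{S}$ if and only if for all $\nu\in\mathbb{R}$ and $j\in\frac12\mathbb{N}_0$
\begin{align}
\sum_{\nu_p+\nu_q=\nu}\left(m^2+\left(\tfrac12-3\xi\right)\left(\nu^2-4j(j+1)\right)\right)B^{jj}_{pq}&=Y_1\,\delta_{\nu0}\delta_{j0}\,,\label{Eqn_E1}\\
\sum_{\nu_p+\nu_q=\nu}\left(\tfrac14(\nu_p-\nu_q)^2+(4\xi-1)j(j+1)\right)B^{jj}_{pq}&=Y_2\,\delta_{\nu0}\delta_{j0}\,,\label{Eqn_E2}\\
\sum_{\nu_p+\nu_q=\nu}(\nu_p-\nu_q)\gamma^j_{pq}B^{j,j+1}_{pq}=\sum_{\nu_p+\nu_q=\nu}(\nu_p-\nu_q)\gamma^j_{pq}B^{j+1,j}_{pq}&=0\,,\label{Eqn_E3}\\
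\sum_{\nu_p+\nu_q=\nu}\gamma^j_{pq}\gamma^{j+1}_{pq}B^{j,j+2}_{pq}=\sum_{\nu_p+\nu_q=\nu}\gamma^j_{pq}\gamma^{j+1}_{pq}B^{j+2,j}_{pq}&=0\,.\label{Eqn_E4}
\end{align}
All sums converge absolutely. The coefficients $B^{jk}_{pq}$ with $|j-k|\ge3$ do not enter the equations.
\end{theorem}
\begin{proof*}
The map $v\mapsto T_{ab}[v]$ commutes with $\mathrm{SO}(4)$, so $T_{ab}[w^{jk}_{pq}]$ is of type $(j,k)$. Its time dependence is $e^{-i\nu t}$ with $\nu=\nu_p+\nu_q$. By Lemma \ref{Lem_conv} in Appendix \ref{App_Conv}, (\ref{Eqn_TY}) holds if and only if the absolutely convergent sums
\[
Z_{ab}:=\sum_{\nu_p+\nu_q=\nu}T_{ab}[w^{jk}_{pq}]-\delta_{\nu0}\delta_{j0}\delta_{k0}Y_{ab}
\]
vanish for all $\nu,j,k$. Each $Z_{ab}$ is divergence free and of type $(j,k)$, so Lemma \ref{Lem_harm} in Appendix \ref{App_Harm} tells us which components have to be examined. There are none when $|j-k|\ge3$. For the other types we use $\iota_k^*\,(U^{s_p}(x)\otimes U^{s_q}(x))=U^k(x)\iota_k^*$ to find, with $B=B^{jk}_{pq}$,
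\begin{align}
w^{jk}_{pq}|_D&=\delta_{jk}\,e^{-i\nu t}\,\Tr(BU^k(x))\,,\notag\\
X_lw^{jk}_{pq}|_D&=-2ie^{-i\nu t}\,\Tr\left(BU^k(x)\,\iota_k^*(J_l\otimes1)\iota_j\right),\label{Eqn_jets}\\
X_lX'_nw^{jk}_{pq}|_D&=-4e^{-i\nu t}\,\Tr\left(BU^k(x)\,\iota_k^*(J_l\otimes J_n)\iota_j\right).\notag
\end{align}

When $j=k$ we need the trace and the $00$-component. For $v=w^{jj}_{pq}$ we have $\Box Q=(\nu^2-4j(j+1))Q$, $\ddot Q=-\nu^2Q$ and $S_{00}=-\nu_p\nu_qQ$. By (\ref{Eqn_trace}) and (\ref{Eqn_T}), $-g^{ab}T_{ab}[v]$ and $T_{00}[v]$ equal $Q$ times the brackets in (\ref{Eqn_E1}) and (\ref{Eqn_E2}), respectively. Since $B\mapsto\Tr(BU^j)$ is injective, $Z_{ab}=0$ is equivalent to these two equations.

When $|j-k|=1$ we need the $0l$-components. Now $Q=0$, so $X'_lv|_D=-X_lv|_D$ and
\[
T_{0l}[v]=S_{0l}=\tfrac i2(\nu_p-\nu_q)X_lv|_D\,.
\]
By the Wigner-Eckart theorem there is only one vector operator $\V_j\to\V_{j+1}$ up to scale. In view of (\ref{Eqn_gamma}) this means that $\iota_{j+1}^*(J_l\otimes1)\iota_j=\gamma^j_{pq}C_l$, where the non-zero vector operator $C_l$ does not depend on $p$ and $q$. For $k=j+1$ we thus have $Z_{0l}=e^{-i\nu t}\Tr(\tilde BU^kC_l)$, where $\tilde B$ is the first sum in (\ref{Eqn_E3}). The map $\tilde B\mapsto\Tr(\tilde BU^kC_l)$ is a non-zero intertwiner from an irreducible representation to the one-forms, so it is injective. Hence $Z_{ab}=0$ if and only if $\tilde B=0$. The adjoint relation $\iota_j^*(J_l\otimes1)\iota_{j+1}=\gamma^j_{pq}C_l^*$ leads in the same way to the second sum in (\ref{Eqn_E3}).

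When $|j-k|=2$ we need $T_{ln}[v]=X_{(l}X'_{n)}v|_D$. The operator $\sum_lJ_l\otimes J_l$ preserves the spin, so only the trace-free part of $J_{(l}\otimes J_{n)}$ contributes to (\ref{Eqn_jets}). This is a tensor operator of rank two, and (\ref{Eqn_gamma}) gives $(J_+\otimes J_+)e_j=-\gamma^j_{pq}\gamma^{j+1}_{pq}e_{j+2}$. Therefore $\iota_{j+2}^*(J_{(l}\otimes J_{n)})\iota_j=\gamma^j_{pq}\gamma^{j+1}_{pq}C_{ln}$ with a non-zero tensor operator $C_{ln}$ that does not depend on $p$ and $q$. The previous argument now yields (\ref{Eqn_E4}).
\end{proof*}

In particular, the quasi-free Hadamard solutions correspond bijectively to the rapidly decreasing families $B_{pq}$ which define a real, exchange invariant $w$ and satisfy (\ref{Eqn_pos}) and (\ref{Eqn_E1})--(\ref{Eqn_E4}). For $\nu=j=0$, Equations (\ref{Eqn_E1}, \ref{Eqn_E2}) read
\begin{equation}\label{Eqn_Sanders}
m^2\sum_{n=0}^\infty a_n=Y_1\,,\qquad\sum_{n=0}^\infty\nu_{n+1}^2a_n=Y_2\,.
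\end{equation}
If $\omega_2$ is symmetric, all other equations are trivial and we recover Theorem 5.1 of \cite{Sanders2022}.

\section{Properties of solutions}\label{Sec_Prop}

We can now decide when the solutions on Einstein's static universe inherit the symmetry of the metric. We distinguish three ranges of the parameters:
\begin{enumerate}
\item[(I)] $Y_1=Y_2=0$,
\item[(II)] $m>0$ and $m^2Y_2=VY_1>0$,
\item[(III)] $m>0$ and $m^2Y_2>VY_1>0$, or $m=0$ and $Y_2>Y_1=0$.
\end{enumerate}
Together they form the range where symmetric solutions exist \cite{Sanders2022}.

\begin{corollary}\label{Cor_ESU}
Under the assumptions of Theorem \ref{Thm_ESU} the following are true:
\begin{enumerate}
\item Outside the ranges (I), (II) and (III), $\mathcal{S}=\emptyset$. In the range (I), $\mathcal{S}=\{\gs\}$.
\item In the range (II) the solutions are the states with
\begin{equation}\label{Eqn_disc}
w=a_0\cos(\nu_1(t-t'))+2\,\mathrm{Re}\left(ze^{-i\nu_1(t+t')}\right),\qquad a_0=\frac{Y_1}{m^2}\,.
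\end{equation}
Here $z=0$, unless
\begin{equation}\label{Eqn_exc}
(1-4\xi)m^2=4\xi(6\xi-1)\,,
\end{equation}
in which case $z$ is any complex number with $4|z|^2\le a_0\left(a_0+\frac{1}{2\pi^2\nu_1}\right)$.
\item In the range (III) the two-point distributions of quasi-free Hadamard solutions form a convex set of infinite dimension, even when the $a_n$ are fixed at suitable values. Some of them are not invariant under any non-trivial one-parameter group of isometries.
\end{enumerate}
Thus, when $\mathcal{S}\neq\emptyset$, all solutions have a symmetric two-point distribution if and only if (I) holds, or (II) holds and (\ref{Eqn_exc}) fails.
\end{corollary}
\begin{proof*}
Every solution satisfies (\ref{Eqn_Sanders}) with $a_n\ge0$, and $\nu_{n+1}^2\ge V$ with equality only for $n=0$. This forces (I), (II) or (III). The statement on (I) follows from Theorem \ref{Thm_static}.

In the range (II), Equation (\ref{Eqn_Sanders}) gives $a_n=0$ for $n\ge1$. By (\ref{Eqn_an}) and (\ref{Eqn_corr}), $w_{qp}=0$ for all $p\ge2$ and all $q$. Since $w$ is real and exchange invariant, only the terms with $|p|=|q|=1$ remain, which gives (\ref{Eqn_disc}). The only equation involving $z$ is (\ref{Eqn_E1}) with $j=0$ and $\nu=\pm2\sqrt V$. It reads $(m^2+(2-12\xi)V)z=0$, and the coefficient vanishes exactly when (\ref{Eqn_exc}) holds. For the constant mode $\mathsf{N}=2\pi^2\nu_1a_0$ and $\mathsf{P}=4\pi^2\nu_1z$, so (\ref{Eqn_pos}) is the stated bound on $|z|$.

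In the range (III) there is a rapidly decreasing solution of (\ref{Eqn_Sanders}) with all $a_n>0$. For $m=0$ we take a multiple of $e^{-n}$. For $m>0$ we start from $\epsilon e^{-n}$ with $\epsilon>0$ so small that the remainders $Y_1',Y_2'$ in (\ref{Eqn_Sanders}) still satisfy (III). Then $m^2Y_2'/Y_1'$ lies between $\nu_1^2$ and $\nu_{n+1}^2$ for some $n$, and we can solve (\ref{Eqn_Sanders}) by increasing $a_0$ and $a_n$. Let $w^0$ be the symmetric bisolution with these coefficients.

For each $p\ge4$ the space $\V_{s_p}\otimes\V_{s_{p+2}}$ contains the spins $1,\ldots,p$. We choose arbitrary blocks $B_p:=B^{4,1}_{p,p+2}$ for finitely many such $p$ and add the exchanged and complex conjugate terms. This gives a smooth, real, exchange invariant bisolution $w'$ of type $(4,1)$, which does not enter (\ref{Eqn_E1})--(\ref{Eqn_E4}). For $w^0$ the matrix in (\ref{Eqn_pos}) is diagonal with strictly positive entries, and $w'$ changes only finitely many entries. Hence $w^0+\epsilon w'$ defines a quasi-free Hadamard solution for small $\epsilon>0$. There are infinitely many linearly independent choices of $w'$.

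Finally, let $B_5,\ldots,B_{31}$ be a basis of the $27$-dimensional space of maps $\V_1\to\V_4$ and let $B_4=B_5$. Every Killing field has the form $\beta\partial_t+\zeta$ with $\beta\in\mathbb{R}$ and $\zeta\in\mathfrak{so}(4)$. If it preserves $w^0+\epsilon w'$, then $\zeta\cdot B_p=i\beta(\nu_p+\nu_{p+2})B_p$ for $4\le p\le31$. The equations for $p=4,5$ give $\beta=0$. Then $\zeta$ acts trivially in the representation of type $(4,1)$, which is faithful for $\mathfrak{so}(4)$, so $\zeta=0$.
\end{proof*}

\begin{remark}
It is stated in Section 3.2 of \cite{JA2022} that, on an ultrastatic spacetime with $A>0$, the state must be stationary if its stress tensor is independent of time. Corollary \ref{Cor_ESU} shows that this requires additional hypotheses, even for quasi-free Hadamard states.
\end{remark}

A symmetric quasi-free state is mixed unless it is the ground state. The coefficients that do not enter the equations can be used to obtain pure solutions.

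\begin{proposition}
Suppose that $m=0$ and $Y_2>Y_1=0$, or that $m>0$ and $m^2Y_2\ge\nu_{16}^2Y_1>0$. Then $\mathcal{S}$ contains a pure, quasi-free Hadamard state.
\end{proposition}
\begin{proof*}
Under these assumptions (\ref{Eqn_Sanders}) has a solution in which $a_{p-1}\neq0$ for at most two values of $p$, both multiples of $16$. For such $p$ the operator $|J_3|$ on $\V_{s_p}$ has the $p/2$ eigenvalues $\frac12,\frac32,\ldots,s_p$. We assign signs $\varepsilon$ to them by repeating Prouhet's pattern $(+,-,-,+,-,+,+,-)$, which annihilates quadratic polynomials on any eight equally spaced points. Then $\Tr(\varepsilon(|J_3|)J_3^l)=0$ for $l=0,1,2$. An operator of spin $j$ and weight $0$ on $\V_{s_p}$ is a polynomial of degree $j$ in $J_3$, so $\varepsilon(|J_3|)$ only has components of spin $j\ge3$.

It follows that $O:=\varepsilon(\frac12|X_3|)$ is a real, self-adjoint involution on the spherical harmonics of degree $p-1$, whose integral kernel only contains types $(j,0)$ with $j\ge3$. We choose a real orthonormal eigenbasis of $O$ and squeeze the ground state in each of these modes with parameter $\pm r$, according to the eigenvalue. The result is a pure, quasi-free Hadamard state with $\mathsf{N}=\sinh^2(r)\,1$ and $\mathsf{P}=\sinh(r)\cosh(r)\,O$ on these harmonics. Here $\mathsf{P}$ does not enter the equations of Theorem \ref{Thm_ESU}, while $\mathsf{N}$ only contributes $a_{p-1}=p^2\sinh^2(r)/(2\pi^2\nu_p)$. For each of the values of $p$ we choose $r$ to give the required number.
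\end{proof*}

\section{Discussion}\label{Sec_Disc}

On Einstein's static universe the symmetry assumption of \cite{Sanders2022} affects neither the existence nor the uniqueness of solutions, but it does hide many of them. In the range (III) an infinite-dimensional family of correlations has no effect on the expected stress tensor. One would expect these correlations to show up in the fluctuations of the stress tensor, which we have not studied.

In general static spacetimes the special role of the ground state depends on the coupling. For the class of ultrastatic spacetimes Theorem \ref{Thm_static} identifies the threshold as $\xi=\frac14$. When $\Sigma$ is not compact and $N$ is not constant, we have only treated massive fields with $\xi\in\{0,\frac16\}$. Theorem \ref{Thm_rigid} does not extend to all $\xi<\frac14$ in that setting. Indeed, in de Sitter spacetime with unit Hubble constant and flat cosmological time $t_c$, the function $e^{\sigma t_c}$ with $\sigma=\frac{2\xi}{4\xi-1}$ is a stealth field when $V=-\sigma(\sigma+3)$ (cf.\ \cite{AyonBeato+2018}). For $\frac16\le\xi\le\frac3{16}$ this is compatible with $m^2\ge0$ and $V>0$, and the field can be restricted to a static patch. This does not provide a further counterexample for (\ref{Eqn_SCE}), for which the ground state itself would have to be a solution. We do not know whether there is such a counterexample with $\xi<\frac14$.

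\appendix

\section{Divergence free tensors of a given type}\label{App_Harm}

The following is a consequence of the familiar decomposition into scalar, vector and tensor harmonics on $\mathbb{S}^3$ (see e.g.\ \cite{Rubin+1984}).

\begin{lemma}\label{Lem_harm}
Let $Z_{ab}=Z_{ba}$ be a smooth, divergence free tensor field of type $(j,k)$ on Einstein's static universe. Then $Z_{ab}=0$ in each of the following cases: (i) $j=k$ and $Z_{00}=g^{ab}Z_{ab}=0$, (ii) $|j-k|=1$ and $Z_{0l}=0$, (iii) $|j-k|=2$ and $Z_{ln}=0$, (iv) $|j-k|\ge3$.
\end{lemma}
\begin{proof*}
In the left-invariant frame, the functions, one-forms and trace-free symmetric tensors on $\mathbb{S}^3$ form the spaces $L^2(\mathbb{S}^3)\otimes\V_r$ with $r=0,1,2$. By the Peter-Weyl theorem a type $(j,k)$ with $j-k\in\mathbb{Z}$ occurs in such a space once if $|j-k|\le r\le j+k$, and not at all otherwise. This settles (iii) and (iv), and it shows that $Z_{00}=g^{ab}Z_{ab}=0$ in case (ii).

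In case (i) the one-form $Z_{0l}$ has divergence $\partial_tZ_{00}=0$. There are no one-forms of type $(0,0)$, and for $j>0$ the one-forms of type $(j,j)$ are gradients, because the multiplicity is one. Hence $Z_{0l}=0$.

In both cases $Z_{ln}$ is now trace-free and divergence free on $\mathbb{S}^3$. It vanishes unless $j+k\ge2$. In that case there are one-forms of type $(j,k)$, and they are not conformal Killing forms, because the latter have the types $(1,0)$, $(0,1)$ and $(\frac12,\frac12)$. By multiplicity one the conformal Killing operator maps them onto the trace-free tensors of type $(j,k)$. A trace-free, divergence free tensor is orthogonal to the range of this operator, so $Z_{ln}=0$.
\end{proof*}

\section{Convergence of the mode sums}\label{App_Conv}

For Hadamard states the series $\sum w_{pq}$ can be differentiated term by term. The next lemma covers all admissible states.

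\begin{lemma}\label{Lem_conv}
For an admissible state on Einstein's static universe the sums $\sum_{\nu_p+\nu_q=\nu}T_{ab}[w^{jk}_{pq}]$ converge absolutely. We have $T_{ab}[w]=Y_{ab}$ if and only if they equal $\delta_{\nu0}\delta_{j0}\delta_{k0}Y_{ab}$ for all $\nu,j,k$.
\end{lemma}
\begin{proof*}
Let $\eta\in C_0^\infty(\mathbb{R})$ be real and even with $\int\eta=1$, and let $w^\delta$ be the convolution of $w$ with $\delta^{-1}\eta(\cdot/\delta)$ in both time variables. Then
\[
w^\delta=\sum_{p,q}\hat\eta(\delta\nu_p)\hat\eta(\delta\nu_q)w_{pq}
\]
converges in $C^\infty$. Since $w$ is $C^2$ near $D$, $T_{ab}[w^\delta]\to T_{ab}[w]$ locally uniformly as $\delta\to0^+$. By (\ref{Eqn_T}) the spatial mean of $T_{00}[w^\delta]$ is $\sum_{p>0}\hat\eta(\delta\nu_p)^2\nu_p^2a_{p-1}$, so Fatou's lemma gives $\sum_{p>0}p^2a_{p-1}<\infty$.

On spherical harmonics of degree $p-1$ each $X_l$ has norm at most $p$. For $p,q>0$, Equations (\ref{Eqn_corr}, \ref{Eqn_an}) and the Cauchy-Schwarz inequality therefore give
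\[
\|T_{ab}[w_{p,-q}]\|_{L^1(\mathbb{S}^3)}=\|T_{ab}[w_{-q,p}]\|_{L^1(\mathbb{S}^3)}\le C(p+q)^2\sqrt{a_{p-1}a_{q-1}}\,.
\]
We now fix $(j,k)$. The projection onto this type has finite rank and is bounded on $L^1(\mathbb{S}^3)$, and only terms with $\big||p|-|q|\big|\le2j$ contribute. Hence the $T_{ab}[w^{jk}_{pq}]$ with $pq<0$ are absolutely summable. The terms with $pq>0$ are polynomially bounded and their frequencies grow linearly in $|p|+|q|$, so every bounded interval of frequencies contains only finitely many of them.

Testing with a function of $t$ and letting $\delta\to0^+$, we see by dominated convergence that the part of $T_{ab}[w]$ of type $(j,k)$ is the tempered distribution $\sum_{p,q}T_{ab}[w^{jk}_{pq}]$. Its Fourier transform in $t$ is a purely atomic measure of locally finite variation, whose atoms are given by the sums in the statement. The claim follows from the injectivity of the Fourier transform, because $Y_{ab}$ is stationary and of type $(0,0)$.
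\end{proof*}

\end{document}
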